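\documentclass[prx,reprint,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\st}{\mathsf{S}}
\newcommand{\gev}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Information-Geometric Inequalities of Chemical Thermodynamics without Kinetic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how far a chemical reaction network can move for a given amount of dissipation. The speed limit, generalized Cram\'er--Rao inequality and trade-off relation of Yoshimura and Ito bound this motion by the Fisher information, which is determined by the entropy production only near equilibrium. We prove that the squared Fisher distance between the end points of any process is at most $K$ times its entropy production, where $K$ depends only on the stoichiometric matrix. No duration, activity, rate constant or concentration enters $K$. The resulting inequalities contain those of Yoshimura and Ito and can be tighter by an unbounded factor. They hold arbitrarily far from equilibrium, in closed and open networks, with switched catalysts and with sustained oscillations. Our bound on $K$ is doubly exponential in the number of species, and we construct closed bimolecular networks for which doubly exponential growth is necessary. For piecewise monotone trajectories we obtain a much smaller constant by counting reaction modes.
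\end{abstract}

\maketitle

\section{Introduction}
Chemical thermodynamics is useful largely because its conclusions do not depend on kinetics. The Gibbs free energy of a closed chemical reaction network (CRN) decreases whatever the rate constants are~\cite{HJ,RE}, and this alone restricts the accessible compositions~\cite{Gorban}. Information geometry has supplied quantitative refinements of the second law for stochastic processes~\cite{Ito,ItoDechant,Nicholson}, and Yoshimura and Ito~\cite{YI} carried them over to rate equations. They bounded the rate of change of the Gibbs free energy and of general observables by the Fisher information $\I$, and they bounded the Fisher distance $\D$ covered in a time $\tau$ by $\D^2\le\tau\int_0^\tau\I\,dt$. Far from equilibrium, however, $\I$ is a kinetic quantity, and these inequalities do not say how much must be dissipated to cover a given distance.

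Later speed limits for CRNs do involve the entropy production $\Sigma$~\cite{YI2,YKDI,VuSaito,Nagayama}. They bound it by a squared distance divided by a time-integrated activity or mobility, so they become empty for long processes or fast reactions. Recent bounds on the decay of the free energy also contain integrated activities~\cite{Sugie}. Bounds without such factors are known for \emph{linear} master equations with constant rates. Shiraishi and Saito~\cite{SS} showed that, under detailed balance, $\Sigma$ is at least the Kullback--Leibler divergence between the initial and final states. Nishiyama and Hasegawa~\cite{NH} obtained $\I(t)\le\Sigma(t)/2t^2$. Neither inequality extends to the processes considered here, even with a different constant (Sec.~\ref{sec_fail}). Kolchinsky and Wolpert~\cite{KW} bounded the dissipation of driven master equations in terms of the available energy functions. To our knowledge, no bound in terms of the end points and the stoichiometry alone is known for nonlinear CRNs.

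In this paper we prove such a bound, $\D^2\le K\Sigma$, and use it to strengthen the inequalities of Ref.~\cite{YI}. We also show that the worst-case growth of the best constant $K$ is doubly exponential in the number of species. The closest mathematical precedent concerns products of orthogonal projections. Kirchheim, Kopeck\'a and M\"uller~\cite{KKM} showed that an orbit of projections onto a fixed number of lines has a small diameter if the sum of its squared steps is small, and the corresponding estimate for subspaces is discussed in Ref.~\cite{KM}. Near equilibrium the relaxation of one reaction is an orthogonal projection in the Fisher metric, so that problem is the linear prototype of ours.

Sections~\ref{sec_thermo} and \ref{sec_geo} fix the thermodynamic and geometric setting. Section~\ref{sec_result} states, discusses and proves the inequalities. Section~\ref{sec_example} examines their strength in analytic examples, and Sec.~\ref{sec_conclusion} concludes.

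\section{Thermodynamics of chemical reaction networks}\label{sec_thermo}
\subsection{Kinetics and affinities}
Consider an ideal dilute solution at fixed temperature and volume, in units with $R=T=1$. There are $N$ internal species with concentrations $x_i>0$, and we write $u_i=\ln x_i$. An open CRN also has chemostatted species, whose concentrations are constant. The $M$ reactions change the internal species according to
\begin{align}
\dot{\bm x}=\st\bm J=\sum_{\rho=1}^M J_\rho\bm s_\rho ,\label{rate}
\end{align}
where $\st\neq0$ is the integer stoichiometric matrix with columns $\bm s_\rho$. The affinities are
\begin{align}
F_\rho=c_\rho-\bm s_\rho\cdot\bm u .\label{aff}
\end{align}
The constants $c_\rho$ collect the standard chemical potentials and the chemostats. They are arbitrary, so we assume neither detailed balance nor the existence of a steady state.

A \emph{process} is a positive solution of Eq.~\eqref{rate} on $[0,\tau]$ with piecewise continuous rates such that
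\begin{align}
J_\rho F_\rho\ge0\quad\text{for every }\rho .\label{sign}
\end{align}
Mass-action kinetics satisfies Eq.~\eqref{sign}, because $J_\rho=J_\rho^+-J_\rho^-$ and $F_\rho=\ln(J^+_\rho/J^-_\rho)$. So does any modification that multiplies $J^+_\rho$ and $J^-_\rho$ by a common nonnegative factor. This includes enzyme saturation and catalysts that are switched on and off by an arbitrary protocol.

\subsection{Entropy production and Gibbs free energy}
The entropy production rate is $\sigma=\sum_\rho J_\rho F_\rho$, and we put $\Sigma=\int_0^\tau\sigma\,dt$ and $\bar\sigma=\Sigma/\tau$. A closed CRN has an equilibrium state $\bm x^*$, and $F_\rho=-\bm s_\rho\cdot\Delta\bm\mu$ with $\Delta\mu_i=\ln(x_i/x_i^*)$. Along a process its Gibbs free energy $G$ equals $D(\bm x\|\bm x^*)$ up to a constant~\cite{RE,YI}, where
\begin{align}
D(\bm x\|\bm y)=\sum_i\Big(x_i\ln\frac{x_i}{y_i}-x_i+y_i\Big).
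\end{align}
Hence $\Sigma=G(0)-G(\tau)=|\Delta G|$ in a closed CRN.

\subsection{Elementary vectors}\label{sec_elem}
A nonzero vector of a subspace of $\mathbb R^n$ is \emph{elementary} if its support is minimal. We use the following theorem of Rockafellar~\cite{Rock69}, which is familiar in metabolic pathway analysis~\cite{MR}. Every nonzero vector $\bm v$ of a $k$-dimensional subspace is a sum of at most $k$ elementary vectors of that subspace, in each of which every nonzero entry has the same strict sign as the corresponding entry of $\bm v$. Such a sum is called \emph{conformal}.

For a subspace $\{(\bm y,\mathsf B\bm y)\}$, Cramer's rule shows that an elementary vector is proportional to one whose entries are $0$, $\pm1$, or minors of $\mathsf B$ up to sign.

\section{Information geometry}\label{sec_geo}
\subsection{Fisher information}
The Fisher metric is $ds^2=\sum_i dx_i^2/x_i$, and the Fisher information is $\I=\sum_i\dot x_i^2/x_i$. A process has length $\Len=\int_0^\tau\sqrt{\I}\,dt$ and cost $\mathcal C=\frac12\int_0^\tau\I\,dt$. The distance $\D(\bm x,\bm y)$ is the infimum of the length over positive paths in the stoichiometric compatibility class $\bm x+\operatorname{im}\st$. Without arguments, $\D$ refers to the end points of the process.

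Write $\gev{\bm q}=\sum_iq_ix_i$, with squares of vectors taken entrywise. For a constant vector $\bm q$ and a conservation law $\bar{\bm q}\in\ker\st^{\mathsf T}$, the inequalities of Ref.~\cite{YI} are
\begin{gather}
\Big|\frac{dG}{dt}\Big|\le\sqrt{\I}\sqrt{\gev{\Delta\bm\mu^2}},\label{oldG}\\
\Big|\frac{d}{dt}\gev{\bm q}\Big|\le\sqrt{\I}\sqrt{\gev{(\bm q-\bar{\bm q})^2}},\label{oldCR}\\
\D^2\le\Len^2\le2\tau\mathcal C .\label{oldTO}
\end{gather}

\subsection{Distance on a stoichiometric compatibility class}
Define the chord distance by $\D_0^2=4\sum_i(\sqrt{x_i}-\sqrt{y_i})^2$. For $\bm x,\bm y$ in one class we need two elementary comparisons,
\begin{align}
\D_0\le\D\le\frac\pi2\D_0,\qquad \D^2\le4D(\bm x\|\bm y).\label{compare}
\end{align}
The lower bound holds because the metric is Euclidean in the coordinates $2\sqrt{x_i}$. For the upper bounds we use the straight segment, which stays in the class. If it is parametrized as $\bm x\cos^2\theta+\bm y\sin^2\theta$ with $0\le\theta\le\pi/2$, its squared speed is
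\begin{align}
\sum_i\frac{4(y_i-x_i)^2}{x_i/\sin^2\theta+y_i/\cos^2\theta}\le\D_0^2 ,
\end{align}
since each denominator is at least $(\sqrt{x_i}+\sqrt{y_i})^2$. If it is parametrized as $\bm x+w(\bm y-\bm x)$ with squared speed $g(w)$, then $wg(w)$ is nondecreasing and $\int_0^1wg\,dw=D(\bm x\|\bm y)$. Chebyshev's integral inequality and the Cauchy--Schwarz inequality give
\begin{align}
\int_0^1\frac{\sqrt{wg}}{\sqrt w}\,dw\le2\int_0^1\!\sqrt{wg}\,dw\le2\sqrt{D(\bm x\|\bm y)} .
\end{align}

\section{Information geometry and entropy production}\label{sec_result}
\subsection{Cram\'er--Rao inequality with an arbitrary reference}
We begin with a simple observation. The reference $\bar{\bm q}$ in Eq.~\eqref{oldCR} need not be a conservation law if its violation is paid for with entropy production. At a state with nonzero affinities, every $\bar{\bm q}\in\mathbb R^N$ satisfies
\begin{align}
\frac{d}{dt}\gev{\bm q}\le\sqrt{\I}\sqrt{\gev{(\bm q-\bar{\bm q})^2}}
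+\sigma\max_\rho\Big[\frac{\bar{\bm q}\cdot\bm s_\rho}{F_\rho}\Big]_+ ,\label{inst}
\end{align}
where $[z]_+=\max(z,0)$. To see this, write $\bm q\cdot\dot{\bm x}=(\bm q-\bar{\bm q})\cdot\dot{\bm x}+\sum_\rho J_\rho\bar{\bm q}\cdot\bm s_\rho$, and apply the Cauchy--Schwarz inequality to the first term and Eq.~\eqref{sign} to the second. Conservation laws give back Eq.~\eqref{oldCR}.

The infimum of the right-hand side over $\bar{\bm q}$ is the best bound that follows from the state and from upper bounds $\I,\sigma>0$ on the Fisher information and the entropy production rate. Indeed, the allowed velocities form the intersection of an ellipsoid centered at $\bm 0$ with the convex hull of $\bm 0$ and the points $\sigma\bm s_\rho/F_\rho$. The two terms in Eq.~\eqref{inst} are the support functions of these sets. Since their relative interiors meet, the support function of the intersection is the infimal convolution~\cite[Cor.~16.4.1]{Rock70}.

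At a single instant the first term cannot be removed, because affinities can be arbitrarily small. Our main result is that the Fisher information can be removed over a finite time.

\subsection{Speed limits without kinetic factors}\label{sec_main}
Let $h=\max_\rho\sum_i|\st_{i\rho}|$.

\medskip\noindent\textbf{Theorem.} \emph{There is a constant $K$, depending only on $\st$, such that for all $c_1,\dots,c_M$ and all processes}
\begin{align}
\D^2\le K\Sigma .\label{main}
\end{align}
\emph{The smallest such constant satisfies}
\begin{align}
K\le(5NMh)^{3(N+1)^32^N}.\label{Kbound}
\end{align}

We discuss the consequences first. Equation~\eqref{main} turns the trade-off relation~\eqref{oldTO} into
\begin{align}
\tau\ge\frac{\D^2}{\min\{2\mathcal C,\;K\bar\sigma\}} .\label{newTO}
\end{align}
The second cost is thermodynamic at any distance from equilibrium. It shows that a network with fixed equilibrium constants and chemostats cannot change its composition reversibly, however slowly it runs and however its catalysts are scheduled.

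Next, let $\gev{\cdot}_{\rm m}$ be the concentration integral with the weights $(\sqrt{x_i(0)}+\sqrt{x_i(\tau)})^2/4$. For a conservation law $\bar{\bm q}$ we have $\Delta\gev{\bm q}=(\bm q-\bar{\bm q})\cdot\Delta\bm x$. Factoring $\Delta x_i$ as a difference of squares and using the Cauchy--Schwarz inequality gives $|\Delta\gev{\bm q}|^2\le\D_0^2\gev{(\bm q-\bar{\bm q})^2}_{\rm m}$. Therefore
\begin{align}
\frac{|\Delta\gev{\bm q}|}{\tau}\le
\min\Big\{\frac{\Len}{\tau},\sqrt{\frac{K\bar\sigma}{\tau}}\Big\}
\sqrt{\gev{(\bm q-\bar{\bm q})^2}_{\rm m}} .\label{newCR}
\end{align}
The first entry of the minimum yields Eq.~\eqref{oldCR} as $\tau\to0$. The second is new, and it can be smaller by an unbounded factor in a fixed network (Sec.~\ref{sec_shuttle}).

For the Gibbs free energy, let $\tilde{\bm\mu}$ be the average of $\Delta\bm\mu$ over the straight segment between the end points, so that $\Delta G=\tilde{\bm\mu}\cdot\Delta\bm x$. In a closed CRN the speed limit becomes two-sided,
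\begin{align}
\frac{\D^2}{K}\le|\Delta G|\le\D\sqrt{\gev{\tilde{\bm\mu}^2}_{\rm m}} ,\label{newG}
\end{align}
and the right inequality yields Eq.~\eqref{oldG} as $\tau\to0$. Equation~\eqref{newCR} also bounds the partial and transformed Gibbs free energies of Ref.~\cite{YI}. For these one takes $\bm q=\tilde{\bm\mu}$, restricted to a subset of species or measured from a steady state.

Finally, $\Sigma$ is additive in time, so any $t_0<t_1<\cdots$ in $[0,\tau]$ obey
\begin{align}
\sum_j\D\big(\bm x(t_{j-1}),\bm x(t_j)\big)^2\le K\Sigma .
\end{align}
A closed CRN thus makes at most $K(G(0)-G^{\rm eq})/\delta^2$ successive swings of size $\delta$. A periodic orbit of diameter $\delta$ in an open CRN produces at least $2\delta^2/K$ of entropy per period.

\subsection{Proof of the theorem}\label{sec_proof}
A reaction runs cheaply only where its affinity is small. A quantity conserved by all such reactions is therefore costly to change, and together with the small affinities these quantities fix the state. The difficulty is that a scarce species can change its chemical potential almost for free and so act as a shuttle between reactions. We handle this by Fourier--Motzkin elimination~\cite{Schrijver} of the scarce species.

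In this subsection we drop Eq.~\eqref{sign} and put $\Sigma(I)=\int_I\sum_\rho|J_\rho F_\rho|\,dt$ for a compact time interval $I$. This more general setting is invariant under time reversal. We write $\|\cdot\|$ for the maximum norm, $\|\cdot\|_U$ for the maximum over a set $U$ of species, and $U+l$ for $U\cup\{l\}$.

\subsubsection{Effective reactions}
An effective reaction is an affine function $f(\bm u)=c-\bm s\cdot\bm u$ with an integer vector $\bm s$. For each nonempty $U$ we define a set $\E_U$ of effective reactions whose vectors are supported in $U$. If $U$ contains all species, $\E_U=\{F_1,\dots,F_M\}$. Otherwise $\E_U$ consists, for every $l\notin U$, of the members of $\E_{U+l}$ with $s_l=0$ and of the combinations $s'_lf-s_lf'$ of two members with $s_l,s_l'\ne0$.

One elimination at most squares the bound on $N|\E_U|$. It also at most squares a bound $g$ on $\sum_i|s_i|$, because $|s_l'|(g-|s_l|)+|s_l|(g-|s_l'|)\le g^2$. Hence
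\begin{gather}
|\E_U|\le E:=(NM)^{2^N},\qquad\sum_i|s_i|\le H:=h^{2^N},\notag\\
\Omega:=(5NMh)^{2^N}\ge25EH .
\end{gather}

Let $V_U(t,\lambda)$ be the space of vectors supported in $U$ that are orthogonal to $\bm s$ for every $f\in\E_U$ with $|f(\bm u(t))|\le\lambda$. These are the approximate conservation laws. The space shrinks as $\lambda$ grows, and $\|\bm u(t)-\bm u(t_0)\|_U\le r$ implies
\begin{align}
V_U(t_0,\lambda+Hr)\subseteq V_U(t,\lambda).\label{shift}
\end{align}

\noindent\textbf{Lemma 1.} \emph{Let $l\notin U$. Every $\bm q\in V_U(t,2H\lambda)$ can be extended, by a choice of its $l$th entry, to $\tilde{\bm q}\in V_{U+l}(t,\lambda)$ with $\|\tilde{\bm q}\|\le H\|\bm q\|$. Thus $\dim V_{U+l}(t,\lambda)\ge\dim V_U(t,2H\lambda)$. This inequality is strict if no $f\in\E_{U+l}$ with $s_l\ne0$ has $|f(\bm u(t))|\le\lambda$.}

\emph{Proof.} Consider the members of $\E_{U+l}$ with $|f|\le\lambda$. Those with $s_l=0$ belong to $\E_U$, so they are orthogonal to every extension. If there are no others, $\tilde q_l$ is free, which proves the last claim. Otherwise pick one, $f'$, with $s'_l\neq0$ and fix $\tilde q_l$ by $\tilde{\bm q}\cdot\bm s'=0$. Then $|\tilde q_l|\le H\|\bm q\|$. For any other such $f$, the combination $s_l'f-s_lf'\in\E_U$ has modulus at most $2H\lambda$. Hence $0=\bm q\cdot(s'_l\bm s-s_l\bm s')=s_l'\,\tilde{\bm q}\cdot\bm s$. \hfill$\square$

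\subsubsection{The inductive statement}
We prove the following statement by downward induction on $k$, with $K_k=\Omega^{(3N+1)(N+1)(N+1-k)}$.

\medskip\noindent$(P_k)$ \emph{Let $t_0\in I$, $0<\lambda\le1$, $a>0$ and $U\neq\emptyset$. Suppose that $x_i(t_0)\ge a$ for all $i\in U$, that $\dim V_U(t_0,\lambda)\ge k$, and that $\|\bm u(t)-\bm u(t_0)\|_U\ge\lambda$ for some $t\in I$. Then $a\lambda^2\le K_k\Sigma(I)$.}

\medskip
The statement $(P_{N+1})$ is vacuous. Fix $0\le k\le N$, assume $(P_{k+1})$, and write $K'=K_{k+1}\ge1$.

Let $m_U(t)=\max_{l\notin U}x_l(t)$, which we set to zero if $U$ contains all species. For $I=[t_0,t_1]$, $r>0$ and $n=N-|U|$, call the triple $(U,I,r)$ \emph{quiet} if
\begin{enumerate}
\item[(i)] $\Omega^nr\le1/2$, and $\|\bm u(t)-\bm u(t_0)\|_U\le r$ on $I$;
\item[(ii)] $m_U(t)\le3x_i(t)$ for all $i\in U$ and $t\in I$;
\item[(iii)] $V:=V_U(t_0,\Omega^{2n+1}r)$ has dimension at least $k$.
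\end{enumerate}
By Eq.~\eqref{shift}, a quiet triple satisfies
\begin{align}
V\subseteq V_U(t,2H\Omega^{2n}r)\subseteq V_U(t,2Hr)\quad(t\in I).\label{incl}
\end{align}
The next lemma says that a large move of a species outside $U$ has a cost proportional to its concentration.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $(U,I,r)$ be quiet, $l\notin U$ and $b>0$. If $x_l$ takes every value in $[b,be^{\Omega r}]$ on an interval $I'\subseteq I$, then $br^2\le3K'\Sigma(I')$.}

\emph{Proof.} Let $f\in\E_{U+l}$ have $s_l\ne0$. By (i) and $|s_l|\ge1$, the condition $|f(\bm u(t))|\le r$ confines $u_l(t)$ to a fixed interval of length at most $2Hr$. These intervals have total length at most $2EHr<\Omega r$. So there is $t_*\in I'$ with $x_l(t_*)\ge b$ at which none of these conditions holds. Lemma~1 and Eq.~\eqref{incl} give $\dim V_{U+l}(t_*,r)\ge k+1$. By (ii), all species in $U+l$ have $x_i(t_*)\ge b/3$. Somewhere in $I'$, $u_l$ differs from $u_l(t_*)$ by at least $\Omega r/2\ge r$. Now apply $(P_{k+1})$ with $\lambda=r$. \hfill$\square$

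\medskip
We use this to limit the leakage of an approximate conservation law through the species outside $U$.

\medskip\noindent\textbf{Lemma 3.} \emph{If $(U,I,r)$ is quiet and $\bm q\in V$, the change $\Delta\bm x$ over $I$ satisfies}
\begin{align}
|\bm q\cdot\Delta\bm x|\le\Omega^{2n}\|\bm q\|\Big(\frac{K'\Sigma(I)}{r}+r\max_Im_U\Big).\label{leak}
\end{align}

\emph{Proof.} We use induction on $n$. For $n=0$, Eq.~\eqref{incl} shows that each reaction with $\bm q\cdot\bm s_\rho\ne0$ has $|F_\rho|>2Hr$ throughout $I$. Since $|\bm q\cdot\bm s_\rho|\le H\|\bm q\|$,
\begin{align}
|\bm q\cdot\dot{\bm x}|\le\frac{\|\bm q\|}{r}\sum_\rho|J_\rho F_\rho| ,\label{base}
\end{align}
and integration gives the claim.

For $n\ge1$ put $r'=\Omega r\le1/2$ and cut $I$ into consecutive pieces as follows. At the start $t'$ of a piece $I'$, let $m=m_U(t')$ and choose $l\notin U$ with $x_l(t')=m$. The piece ends as soon as $x_l=me^{-r'}$ or $m_U=me^{r'}$, and it is then called complete. If neither happens, it ends at $t_1$.

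In a complete piece some species outside $U$ takes all values in $[me^{-r'},m]$ or in $[m,me^{r'}]$. There are thus finitely many pieces, by uniform continuity of $\bm u$. Since $e^{-r'}\ge1/2$, Lemma~2 gives
\begin{align}
mr^2\le6K'\Sigma(I')\label{complete}
\end{align}
for each complete piece.

For every piece, $(U+l,I',r')$ is quiet. Condition (i) holds because $2r\le r'$ and $|\ln(x_l/m)|\le r'$. Condition (ii) holds because $m_{U+l}\le m_U\le e^{2r'}x_l\le3x_l$. The space in (iii) is $V_{U+l}(t',\Omega^{2n}r)$. By Eq.~\eqref{incl} and Lemma~1, it has dimension at least $k$ and contains an extension $\tilde{\bm q}$ of $\bm q$ with $\|\tilde{\bm q}\|\le H\|\bm q\|$.

On the piece we have $|\Delta x_l|\le2r'm$ and $m_{U+l}\le2m$. Writing $\bm q\cdot\Delta\bm x=\tilde{\bm q}\cdot\Delta\bm x-\tilde q_l\Delta x_l$ and using the induction hypothesis, we find that the change over $I'$ obeys
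\begin{align}
|\bm q\cdot\Delta\bm x|\le H\Omega^{2n-2}\|\bm q\|\Big(\frac{K'\Sigma(I')}{r'}+4r'm\Big).
\end{align}
For a complete piece the bracket is at most $25\Omega K'\Sigma(I')/r$, by Eq.~\eqref{complete}. At most one piece is incomplete, and its bracket is at most $25\Omega\,(K'\Sigma(I')/r+r\max_Im_U)$. Summing over the pieces and using $25H\le\Omega$ proves Eq.~\eqref{leak}. \hfill$\square$

\subsubsection{The inductive step}
Assume the hypotheses of $(P_k)$. After reversing time if necessary, the displacement $\lambda$ is reached after $t_0$. Put
\begin{align}
\Gamma=\Omega^{3N},\qquad r=\lambda\Omega^{-2N},\qquad\epsilon=r\Omega^{-N}.
\end{align}
We first find a gap between abundant and scarce species. At most $N-1$ species have $x_i(t_0)<a$. So for some $b\in\{a,a/\Gamma,\dots,a/\Gamma^{N-1}\}$, no $x_i(t_0)$ lies in $[b/\Gamma,b)$. Let $W=\{i:x_i(t_0)\ge b\}\supseteq U$ and $n=N-|W|$. Let $t_1\in I$ be the first time after $t_0$ at which
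\begin{align}
\|\bm u(t)-\bm u(t_0)\|_W=r\quad\text{or}\quad m_W(t)=3b/\Gamma .
\end{align}
On $I_1=[t_0,t_1]$ we have $x_i\ge b/2$ for $i\in W$ and $m_W\le3b/\Gamma$. Thus $(W,I_1,r)$ satisfies (i) and (ii). Condition (iii) follows from $|W|-|U|$ applications of Lemma~1, because $(2H)^{|W|-|U|}\Omega^{2n+1}r\le\lambda$. So the triple is quiet, and we let $V$ denote its space. We claim that
\begin{align}
br^2\le\Omega^{3N+1}K'\Sigma(I_1).\label{claim}
\end{align}

If $m_W(t_1)=3b/\Gamma$, some species outside $W$ has crossed $[b/\Gamma,3b/\Gamma]$. Lemma~2 then gives $br^2\le3\Gamma K'\Sigma(I_1)$, which implies Eq.~\eqref{claim}. We may therefore assume that $|u_j(t_1)-u_j(t_0)|=r$ for some $j\in W$.

Suppose next that $\dim V_W(t,\epsilon)\ge k+1$ at some $t\in I_1$. At one end of $I_1$, $u_j$ differs from $u_j(t)$ by at least $r/2\ge\epsilon$. Then $(P_{k+1})$ gives $b\epsilon^2/2\le K'\Sigma(I_1)$, which again implies Eq.~\eqref{claim}.

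In the remaining case, Eq.~\eqref{incl} and a comparison of dimensions force $V_W(t,\epsilon)=V$ for all $t\in I_1$. At each time we can thus choose members of $\E_W$ with $|f|\le\epsilon$ whose vectors form a basis of the orthogonal complement of $V$ in $\mathbb R^W$. There are at most $E^N$ possible choices. Take $E^N+1$ times at which the values of $u_j$ are evenly spaced by $r/E^N$. Two of them, $t'$ and $t''$, share the same choice. Let $\mathsf B$ be the matrix whose rows are the chosen vectors, and let $\bm w\in\mathbb R^W$ be the restriction of $\bm u(t'')-\bm u(t')$. Then
\begin{align}
\ker\mathsf B=V,\qquad\|\mathsf B\bm w\|\le2\epsilon,\qquad|w_j|\ge r/E^N .
\end{align}

Decompose $(\bm w,\mathsf B\bm w)$ conformally as in Sec.~\ref{sec_elem}. One of the at most $N$ terms, $(\bm q,\mathsf B\bm q)$, has $|q_j|\ge r/(NE^N)$, and conformality gives $\|\mathsf B\bm q\|\le2\epsilon$. The minors of $\mathsf B$ are integers of modulus at most $H^N$, so the moduli of any two nonzero entries of $(\bm q,\mathsf B\bm q)$ have ratio at most $H^N$. If $\mathsf B\bm q\neq\bm0$, it would follow that $r/(NE^N)\le2\epsilon H^N$. This is false because $\Omega^N\ge25^N(EH)^N$. Hence $\bm q\in V$.

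Rescale $\bm q$ by a positive factor so that $|q_j|=1$ and $\|\bm q\|\le H^N$. Each nonzero $q_i$ has the sign of $w_i$, which is also the sign of $x_i(t'')-x_i(t')$. Therefore
\begin{align}
\bm q\cdot\big(\bm x(t'')-\bm x(t')\big)\ge|x_j(t'')-x_j(t')|\ge\frac{br}{2E^N}.
\end{align}
We bound the left-hand side by applying Lemma~3 to $[t_0,t']$ and to $[t_0,t'']$. Using $n\le N-1$ and $4(EH)^N\le\Omega^N$, we obtain
\begin{align}
br\le\Omega^{3N-2}\Big(\frac{K'\Sigma(I_1)}{r}+\frac{3br}{\Gamma}\Big).
\end{align}
The last term contributes $3br/\Omega^2\le br/2$, and Eq.~\eqref{claim} follows.

Since $b\ge a\Omega^{-3N(N-1)}$ and $r^2=\lambda^2\Omega^{-4N}$, Eq.~\eqref{claim} gives $a\lambda^2\le\Omega^{(3N+1)(N+1)}K'\Sigma(I)$. This is $(P_k)$.

\subsubsection{End of the proof}
For each species $j$ with $\Delta u_j\ne0$, apply $(P_0)$ with $U=\{j\}$ and $\lambda=\min\{1,|\Delta u_j|\}$. Take $t_0$ to be the end point of $[0,\tau]$ at which $x_j$ is larger, and $a=x_j(t_0)$. Then
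\begin{align}
(\Delta\sqrt{x_j})^2=a\big(1-e^{-|\Delta u_j|/2}\big)^2\le a\lambda^2\le K_0\Sigma .
\end{align}
By Eq.~\eqref{compare}, $\D^2\le\pi^2NK_0\Sigma\le\Omega^{3(N+1)^3}\Sigma$. This proves the theorem. \hfill$\square$

\medskip
The rates entered the proof only through Eq.~\eqref{base}, which holds for every $\bm J'$ with $\st\bm J'=\dot{\bm x}$. So Eq.~\eqref{main} remains true when $\sigma$ is replaced by the minimum of $\sum_\rho|J'_\rho F_\rho|$ over such $\bm J'$. This minimum vanishes in a steady state, so the dissipation that merely maintains such a state need not be counted.

\subsection{Piecewise monotone processes}\label{sec_mono}
A far smaller constant is available when the concentrations turn around only a few times. Call $\bm\psi\in\mathbb R^M$ a \emph{mode} if $(\bm\psi,\st\bm\psi)$ is elementary in the subspace $\{(\bm J,\st\bm J)\}$, and identify modes that differ by a positive factor. Let $\nu$ be the largest number of modes whose vectors $\st\bm\psi$ are nonzero and lie in one closed orthant. Up to scale a mode is fixed by $M-1$ vanishing entries, so $\nu\le\binom{M+N}{M-1}$.

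If $[0,\tau]$ can be cut into $p$ intervals on each of which every concentration is monotone, then
\begin{align}
\D^2\le4p\nu\,\Sigma .\label{mono}
\end{align}
This has the form of the classical estimate $\Sigma\gtrsim\Len^2/2n$ for $n$ small equilibration steps~\cite{Nulton}. Here the steps need not be small or imposed from outside, and their number is set by the stoichiometry. Elementary modes have also been used to bound the efficiency of steady-state transduction~\cite{BE}.

To prove Eq.~\eqref{mono}, consider one of the $p$ intervals, starting at $t_0$. On it, $\dot{\bm x}$ and $\dot{\bm u}$ lie in a fixed closed orthant $O$. For a mode with $\st\bm\psi\in O$, the affinity $\bm\psi\cdot\bm F$ is nonincreasing, since its derivative is $-(\st\bm\psi)\cdot\dot{\bm u}$. For each such mode with $\st\bm\psi\ne\bm0$ and $\bm\psi\cdot\bm F(t_0)\ge0$, mark the last time in the interval at which $\bm\psi\cdot\bm F\ge0$. Order the marks as $t_1\le\dots\le t_n$, where $n\le\nu$.

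At time $t$, decompose $(\bm J,\st\bm J)$ conformally. Every mode that occurs has $\st\bm\psi\in O$, and it has $\bm\psi\cdot\bm F(t)\ge0$ by Eq.~\eqref{sign}. Either its mark is at least $t$, or $\st\bm\psi=\bm0$ and its affinity is constant. It follows that $\dot{\bm x}=\bm0$ for $t>t_n$, and that $\bm J(t)\cdot\bm F(t_j)\ge0$ for $t_{j-1}<t<t_j$. In the latter range,
\begin{align}
\sigma\ge\bm J(t)\cdot\big(\bm F(t)-\bm F(t_j)\big)=-\frac{d}{dt}D\big(\bm x(t)\|\bm x(t_j)\big).
\end{align}
The entropy production in the interval is therefore at least
\begin{align}
\sum_{j=1}^nD\big(\bm x(t_{j-1})\|\bm x(t_j)\big),
\end{align}
which is a nonlinear counterpart of the bound of Ref.~\cite{SS}. All $p$ intervals together give at most $p\nu$ terms. By Eq.~\eqref{compare}, each term is at least a quarter of the corresponding squared distance. The triangle and Cauchy--Schwarz inequalities now give Eq.~\eqref{mono}.

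\section{Examples}\label{sec_example}
\subsection{Damped Brusselator and a ladder of chemostats}\label{sec_ladder}
The closed Brusselator studied in Ref.~\cite{YI} consists of $\mathrm A\rightleftharpoons\mathrm X$, $2\mathrm X+\mathrm Y\rightleftharpoons3\mathrm X$ and $\mathrm X+\mathrm B\rightleftharpoons\mathrm Y+\mathrm A$. Its modes are, up to sign,
\begin{gather*}
(1,0,0),\ (0,1,0),\ (1,-1,0),\\ (1,0,1),\ (0,1,1),\ (1,1,1),\ (0,0,1).
\end{gather*}
The first six interconvert the six pairs of species, and an orthant contains at most four such conversions. The last mode brings the count to $\nu=5$. Thus $|\Delta G|\ge\D^2/20p$ for all rate constants and initial states.

To test the factor $\nu$, let one species exchange with $n$ chemostats, $\mathrm X\rightleftharpoons\mathrm Y_j$, so that $\nu=n$. Let reaction $j$ be in equilibrium at $x=e^{j\theta/n}$ with $\theta>0$. Start from $x=1$ and run the reactions in turn, each almost to equilibrium. In the limit of complete steps,
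\begin{align}
\Sigma=\sum_{j=1}^nD\big(e^{(j-1)\theta/n}\|e^{j\theta/n}\big)=\frac{\theta^2}{2n}+O(\theta^3),\label{ladder}
\end{align}
while $\D^2=\D_0^2=\theta^2+O(\theta^3)$. So for $p=1$ the constant $4\nu$ in Eq.~\eqref{mono} cannot be replaced by anything below $2\nu$.

\subsection{Transport through a scarce intermediate}\label{sec_shuttle}
In any closed CRN that starts to relax, $2\tau\mathcal C$ diverges as $\tau\to\infty$ while $\Sigma$ stays bounded. Equation~\eqref{newTO} then improves on $\tau\ge\D^2/2\mathcal C$ by an unbounded factor, even with constant rate constants. We now show that Eq.~\eqref{newCR} improves on Eq.~\eqref{oldCR} by an unbounded factor as well.

Take $\mathrm A\rightleftharpoons\mathrm B\rightleftharpoons\mathrm C$ with $\bm x^*=(1,\eta,1)$ and $\bm x(0)=(2,\eta,1)$. Catalyze the two reactions alternately, each for one relaxation time. The ratios $x_i/x_i^*$ stay in $[1,2]$ and converge to a common value below $3/2$. Stop when $x_{\rm A}=7/4$. The total variation of $x_{\rm B}$ is then at least $1/4$, and $x_{\rm B}\le2\eta$. Hence
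\begin{align}
\Len^2\ge\frac1{32\eta},\qquad\Sigma\le D(\bm x(0)\|\bm x^*)=2\ln2-1 .
\end{align}
For $\gev{\bm q}=x_{\rm A}$, the best conservation law gives
\begin{align}
\gev{(\bm q-\bar{\bm q})^2}=\frac{x_{\rm A}(x_{\rm B}+x_{\rm C})}{x_{\rm A}+x_{\rm B}+x_{\rm C}}\ge\frac12 .
\end{align}
The time integral of the right-hand side of Eq.~\eqref{oldCR} is thus at least $1/(8\sqrt\eta)$, although $|\Delta x_{\rm A}|=1/4$. The bound on $|\Delta x_{\rm A}|$ from Eq.~\eqref{newCR} stays finite as $\eta\to0$.

\subsection{Failure of the linear bounds}\label{sec_fail}
The bound $\I\le\Sigma/2t^2$ of Ref.~\cite{NH} already fails for one autocatalytic reaction. Take $\mathrm A+\mathrm X\rightleftharpoons2\mathrm X$ with unit rate constants and total concentration $2$. The concentration of $\mathrm X$ obeys $\dot x=2x(1-x)$. Starting from a small $\eta$, it reaches $1/2$ at $t=\frac12\ln[(1-\eta)/\eta]$. At that time $\I=2/3$ and $\Sigma\le2\ln2$, so $t^2\I/\Sigma\to\infty$ as $\eta\to0$.

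Nor can $\D^2$ in Eq.~\eqref{main} be replaced by the divergence used in Ref.~\cite{SS}. Let one species start at $x=1$ and relax in turn toward two chemostats with equilibrium values $\eta$ and $e^{-1/\eta}$. For small $\eta$, in the limit of complete steps, $\Sigma\le\ln(1/\eta)+1$, whereas $D(x(0)\|x(\tau))\ge1/\eta-1$.

\subsection{Networks with a doubly exponential constant}\label{sec_lower}
For each $L\ge0$ we construct a closed bimolecular CRN with $N=3L+4$, $M=4L+2$ and $h=4$ such that
\begin{align}
K\ge2\cdot2^{2^L}.\label{lower}
\end{align}
Together with Eq.~\eqref{Kbound}, this places $\log_2\log_2K$ between $(N-4)/3$ and $N+O(\log N)$ for these networks. The reactions are
\begin{gather}
2\mathrm A_0\rightleftharpoons\mathrm B_0+\mathrm P,\qquad2\mathrm A_0\rightleftharpoons\mathrm B_0+\mathrm Q,\notag\\
\mathrm A_k\rightleftharpoons\mathrm A_{k-1}\rightleftharpoons\mathrm C_k\rightleftharpoons\mathrm B_{k-1}\rightleftharpoons\mathrm B_k
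\end{gather}
for $k=1,\dots,L$. Each level uses a single copy of the previous level for two purposes. We borrow this device from lower bounds for quantifier elimination~\cite{DH}.

A \emph{staircase} is a process made of finitely many straight segments. Each segment is parallel to one reaction vector, and the affinity in the direction of motion is strictly positive on the closed segment. A staircase is realized by catalyzing one reaction at a time. For a set $\mathcal R$ of reaction vectors of a closed CRN, let $\kappa(\mathcal R)$ be the supremum of $\D_0^2/\Sigma$ over all $\bm x^*$ and all staircases. Then $K\ge\kappa(\mathcal R)$.

We first show that eliminating a species cannot increase $\kappa$. Suppose that every vector of $\mathcal R'$ is either a vector of $\mathcal R$ with $s_l=0$ or a nonzero combination $s'_l\bm s-s_l\bm s'$ of two vectors of $\mathcal R$ with $s_l,s_l'\neq0$. Given a staircase of $\mathcal R'$, add species $l$ with $x_l^*=\eta$ and $x_l=\eta z$, starting from $z=1$. Segments of the first kind are run as before.

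A segment of the second kind has the form $\bm y(\theta)=\bm y(0)+\theta(\bm v-\bm v')$, where $(\bm v,1)$ and $(\bm v',1)$ are multiples of vectors of $\mathcal R$. Define
\begin{align}
\ln z(\theta)=-\tfrac12(\bm v+\bm v')\cdot\Delta\bm\mu(\bm y(\theta)).
\end{align}
At this value of $z$, the directions $(\bm v,1)$ and $-(\bm v',1)$ both have the affinity $\frac12(\bm v'-\bm v)\cdot\Delta\bm\mu>0$. First bring $z$ to $z(0)$, using $(\bm v,1)$ if it must rise and $-(\bm v',1)$ if it must fall. The affinity is even larger on the way. Then run these two directions with rates $1+\eta\,dz/d\theta$ and $1$, respectively.

In this process $z$ follows $z(\theta)$, and the other concentrations follow the given staircase up to $O(\eta)$. For small $\eta$, all the rates and affinities used are strictly positive. The simultaneous running of two reactions can therefore be replaced by a fine alternation with the same end point. Both $\D_0^2$ and $\Sigma=|\Delta G|$ depend only on the end points, and they change by $O(\eta)$. Letting $\eta\to0$ proves $\kappa(\mathcal R)\ge\kappa(\mathcal R')$.

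Now suppose that elimination has produced the $n$ reactions
\begin{align}
n\mathrm A_{k-1}\rightleftharpoons\mathrm B_{k-1}+j\mathrm P+(n-1-j)\mathrm Q\label{family}
\end{align}
with $0\le j<n$. For $k=1$ they are present with $n=2$. Eliminating $\mathrm A_{k-1}$ and then $\mathrm B_{k-1}$ by means of the isomerizations yields two copies of this family, with $(\mathrm A_{k-1},\mathrm B_{k-1})$ replaced by $(\mathrm A_k,\mathrm C_k)$ and by $(\mathrm C_k,\mathrm B_k)$. Eliminating $\mathrm C_k$ between member $j$ of the first copy and member $j'$ of the second gives
\begin{align}
n^2\mathrm A_k\rightleftharpoons\mathrm B_k+j''\mathrm P+(n^2-1-j'')\mathrm Q,
\end{align}
where $j''=nj+j'$ takes every value from $0$ to $n^2-1$. The isomerizations of higher levels contain none of the eliminated species, so they survive. After $L$ rounds we have the family~\eqref{family} for $(\mathrm A_L,\mathrm B_L)$ with $n=2^{2^L}$.

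Finally, take $x^*=1$ for $\mathrm A_L$ and $x^*=1/\eta$ for $\mathrm B_L$, $\mathrm P$ and $\mathrm Q$. Start with $\Delta\mu=0$ for $\mathrm A_L$ and $\mathrm Q$, and with $\Delta\mu=\theta$ for $\mathrm B_L$ and $\mathrm P$. As $\eta\to0$ the three abundant species act as chemostats, and reaction $j$ is in equilibrium when $\mathrm A_L$ has concentration $e^{(j+1)\theta/n}$. This is the ladder of Sec.~\ref{sec_ladder}. Equation~\eqref{ladder} gives $\kappa\ge2n$, which proves Eq.~\eqref{lower}.

\section{Conclusion}\label{sec_conclusion}
We have shown that entropy production controls the Fisher distance in every ideal reaction network, with a constant set by the stoichiometry alone. This gives the stronger trade-off relation~\eqref{newTO}, the finite-time Cram\'er--Rao inequality~\eqref{newCR}, and the two-sided bound~\eqref{newG} on the Gibbs free energy. A network of given architecture cannot approach reversibility, but the smallest dissipation per squared distance can fall doubly exponentially with the number of species.

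The general constant~\eqref{Kbound} is too large for numerical estimates, and Eq.~\eqref{lower} shows that any constant based only on the size of the network must also be very large. For estimates one should use Eq.~\eqref{mono}. Activity-based speed limits can be stronger at short times, and the bound of Ref.~\cite{SS} remains stronger for linear detailed-balanced relaxation with constant rates.

Two questions remain open. Our lower bound uses switched catalysts, and we do not know whether mass-action systems with constant rate constants admit a much smaller $K$. We also do not know how far the theorem extends to nonideal solutions.

\begin{thebibliography}{99}
\bibitem{HJ} F. Horn and R. Jackson, General mass action kinetics, Arch. Ration. Mech. Anal. \textbf{47}, 81 (1972).
\bibitem{RE} R. Rao and M. Esposito, Nonequilibrium thermodynamics of chemical reaction networks: Wisdom from stochastic thermodynamics, Phys. Rev. X \textbf{6}, 041064 (2016).
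\bibitem{Gorban} A. N. Gorban, Thermodynamic tree: The space of admissible paths, SIAM J. Appl. Dyn. Syst. \textbf{12}, 246 (2013).
\bibitem{Ito} S. Ito, Stochastic thermodynamic interpretation of information geometry, Phys. Rev. Lett. \textbf{121}, 030605 (2018).
\bibitem{ItoDechant} S. Ito and A. Dechant, Stochastic time evolution, information geometry, and the Cram\'er--Rao bound, Phys. Rev. X \textbf{10}, 021056 (2020).
\bibitem{Nicholson} S. B. Nicholson, L. P. Garc\'ia-Pintos, A. del Campo, and J. R. Green, Time--information uncertainty relations in thermodynamics, Nat. Phys. \textbf{16}, 1211 (2020).
\bibitem{YI} K. Yoshimura and S. Ito, Information geometric inequalities of chemical thermodynamics, Phys. Rev. Research \textbf{3}, 013175 (2021), arXiv:2005.08444.
\bibitem{YI2} K. Yoshimura and S. Ito, Thermodynamic uncertainty relation and thermodynamic speed limit in deterministic chemical reaction networks, Phys. Rev. Lett. \textbf{127}, 160601 (2021).
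\bibitem{YKDI} K. Yoshimura, A. Kolchinsky, A. Dechant, and S. Ito, Housekeeping and excess entropy production for general nonlinear dynamics, Phys. Rev. Research \textbf{5}, 013017 (2023).
\bibitem{VuSaito} T. Van Vu and K. Saito, Topological speed limit, Phys. Rev. Lett. \textbf{130}, 010402 (2023).
\bibitem{Nagayama} R. Nagayama, K. Yoshimura, and S. Ito, Infinite variety of thermodynamic speed limits with general activities, arXiv:2412.20690.
\bibitem{Sugie} K. Sugie, D. Loutchko, and T. J. Kobayashi, Convex analysis of relaxation dynamics in chemical reaction networks and generalized gradient flows, arXiv:2602.18932.
\bibitem{SS} N. Shiraishi and K. Saito, Information-theoretical bound of the irreversibility in thermal relaxation processes, Phys. Rev. Lett. \textbf{123}, 110603 (2019).
\bibitem{NH} T. Nishiyama and Y. Hasegawa, Unified speed limits in classical and quantum dynamics via temporal Fisher information, arXiv:2504.04790.
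\bibitem{KW} A. Kolchinsky and D. H. Wolpert, Entropy production given constraints on the energy functions, Phys. Rev. E \textbf{104}, 034129 (2021).
\bibitem{KKM} B. Kirchheim, E. Kopeck\'a, and S. M\"uller, Do projections stay close together?, J. Math. Anal. Appl. \textbf{350}, 859 (2009).
\bibitem{KM} E. Kopeck\'a and V. M\"uller, A product of three projections, Studia Math. \textbf{223}, 175 (2014).
\bibitem{Rock69} R. T. Rockafellar, The elementary vectors of a subspace of $R^N$, in \emph{Combinatorial Mathematics and Its Applications} (University of North Carolina Press, 1969), pp. 104--127.
\bibitem{MR} S. M\"uller and G. Regensburger, Elementary vectors and conformal sums in polyhedral geometry and their relevance for metabolic pathway analysis, Front. Genet. \textbf{7}, 90 (2016).
\bibitem{Rock70} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970).
\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming} (Wiley, 1986).
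\bibitem{Nulton} J. Nulton, P. Salamon, B. Andresen, and Q. Anmin, Quasistatic processes as step equilibrations, J. Chem. Phys. \textbf{83}, 334 (1985).
\bibitem{BE} M. Bilancioni and M. Esposito, Gears in chemical reaction networks: Optimizing energy transduction efficiency, arXiv:2405.17960.
\bibitem{DH} J. H. Davenport and J. Heintz, Real quantifier elimination is doubly exponential, J. Symb. Comput. \textbf{5}, 29 (1988).
\end{thebibliography}

\end{document}
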